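\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\B{\mathcal B}
\def\Lh{\mathscr L_{\mathrm{hyp}}}
\def\Uh{\mathscr U_{\mathrm{hyp}}}
\def\T{\mathscr T}
\def\R{\mathbb R}
\def\PV{\mathbb PV}
\def\Gr{\mathrm{Gr}}
\def\eps{\varepsilon}
\def\proj#1{\widehat{#1}}
\def\closure#1{\overline{#1}}
\def\spn#1{\langle #1\rangle}

\title{Limit Directions for Coxeter Systems of Arbitrary Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Coxeter group acts on the projective space of each of its geometric
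representations, and the accumulation points of the orbits are its
\emph{limit directions}. For Lorentzian representations, Chen and Labb\'e
placed the set of limit directions between a union of codimension-$2$
intersections of the Coxeter arrangement and the closure of this union. We
prove that it equals the closure for every irreducible indefinite system of
rank at least~$3$, whatever the signature, degenerate forms included. If the
form has at least three positive squares, the limit directions are exactly the
directions orthogonal to a limit root. Two base points always suffice to
produce them all. We also determine the irreducible Lorentzian systems for
which the base points producing only limit roots form a closed set.
\end{abstract}

\maketitle

\section{Introduction}

In a geometric representation of a Coxeter system $(W,S)$, the generators act
on a real vector space $V$ as reflections for a symmetric bilinear form $\B$.
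Following Vinberg~\cite{Vin71}, one has some freedom in the choice of the
matrix $B$ of this form, and $(W,S)_B$ denotes the system together with such a
choice. Each vector $x$ has an orthogonal subspace $H_x$, and the hyperplanes
$H_\alpha$ attached to the roots $\alpha$ make up the Coxeter arrangement. We
write $(p,q,r)$ for the numbers of positive, negative and zero eigenvalues
of~$B$. The system is \emph{indefinite} if $q\ge1$, and \emph{Lorentzian} if
$q=1$ and $r=0$.

Let $\proj y$ be a point of the projective space $\PV$. The accumulation points
of its orbit are the \emph{limit directions} arising from the base point
$\proj y$. They form a set $E_y$, and $E_V$ is the union of all the sets $E_y$.
The limit directions arising from roots are the \emph{limit roots} of Hohlweg,
Labb\'e and Ripoll~\cite{HLR14}. Their set $E_\Phi$ was studied in arbitrary
signature by Dyer, Hohlweg and Ripoll~\cite{DHR16}.

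General base points were first considered by Chen and Labb\'e~\cite{CL17}. Put
\[
  \Lh=\bigcup_{\substack{\alpha,\beta\in\Phi^+\\ \B(\alpha,\beta)<-1}}
  \proj H_\alpha\cap\proj H_\beta ,
\]
where $\Phi^+$ is the set of positive roots. For Lorentzian systems they
obtained the inclusions $\Lh\subset E_V\subseteq\closure{\Lh}$, and they asked
for the exact position of $E_V$ between the two bounds
\cite[Theorem~1.2, Problem~4.6]{CL17}. They also showed by an example that some
of their Lorentzian results fail in other signatures. Our first main result
determines $E_V$ in every signature.

\begin{theorem}\label{thm:main1}
Let $(W,S)_B$ be irreducible, indefinite and of rank at least $3$. Then
$p\ge2$ and
\[
  E_V=\closure{\Lh}.
\]
If $p\ge3$, then moreover
\[
  E_V=\bigcup_{\xi\in E_\Phi}\proj H_\xi .
\]
If $p=2$, a direction $\proj x$ with $\B(x,x)\le0$ lies in $E_V$ if and only if
it is orthogonal to a limit root, and a direction with $\B(x,x)>0$ lies in
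$E_V$ if and only if it is orthogonal to two limit roots $\xi,\eta$ with
$\B(\xi,\eta)\ne0$.
\end{theorem}

The other infinite irreducible systems are affine or of rank $2$. They have
limit roots while $\Lh$ is empty, so they must be excluded.

Since $E_V$ is an uncountable union of sets $E_y$, it is not obvious that it is
closed. Our second main result explains why it is: at most two of these sets
are needed. For $\eps=\pm$, let $Z^\eps$ be the closure of the set of
$\proj x\in\Lh$ for which $\B(x,x)$ has sign $\eps$.

\begin{theorem}\label{thm:main2}
Under the same hypotheses, $E_V=Z^+\cup Z^-$, and $Z^-$ is empty if and only if
$q=1$. The points $\proj y\in Z^\eps$ such that $E_y=Z^\eps$ form a dense
$G_\delta$ subset of $Z^\eps$. The least number of base points from which all
limit directions arise is one if $q=1$, and two if $q\ge2$.
\end{theorem}

Chen and Labb\'e conjectured that in the Lorentzian case every space-like limit
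direction is obtained by iterating a single element
\cite[Conjecture~4.7]{CL17}. We show that this fails for every irreducible
Lorentzian system of rank at least $3$. They also asked whether the
\emph{catchment set} $F_\Phi=\{\proj y\mid E_y=E_\Phi\}$ is closed
\cite[Problem~4.8]{CL17}. Using a theorem of Bader, Fisher, Miller and
Stover~\cite{BFMS21}, we find that the answer depends on arithmeticity.

\begin{theorem}\label{thm:main3}
Let $(W,S)_B$ be irreducible and Lorentzian of rank $n\ge3$. The set $F_\Phi$
is closed if and only if $n\ge4$ and $W$ is a non-arithmetic lattice in the
isometry group of the hyperbolic space $\mathbb H^{n-1}$.
\end{theorem}

Besides~\cite{CL17}, the closest earlier results come from hyperbolic geometry.
A Zariski dense discrete group of isometries of $\mathbb H^d$, $d\ge3$, acts
minimally on the frames over its limit set, by Guivarc'h and
Raugi~\cite{GR07}. It also has a dense orbit in the space of spheres meeting
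the limit set; see McMullen, Mohammadi and Oh~\cite{MMO17} for $d=3$, and Dey,
Douba and Tsouvalas~\cite{DDT26} in general. Irreducible Lorentzian Coxeter
groups are Zariski dense~\cite{BH04}. The Lorentzian case of
Theorems~\ref{thm:main1} and~\ref{thm:main2} can therefore also be extracted
from these works or, in rank $3$, from the transitivity of the geodesic flow.
We claim no priority for the existence of dense orbits in that case.

The paper~\cite{DDT26} also gives dense orbits for certain groups in higher
rank, namely regular antipodal groups that meet a suitable rank one subgroup in
a Zariski dense set. Our situation is different. A Coxeter group need not be
antipodal, as distinct limit roots may be orthogonal
\cite[Example~3.11]{CL17}. For $q\ge2$, no orbit is dense in the union of the
hyperplanes $\proj H_\xi$. Unions of tangent hyperplanes are familiar as
complements of domains of discontinuity, see \cite{Nav06,GW12} and, for general
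projective groups, \cite{CLSS26}. What we have to show is that each point of
such a union is approached by an individual orbit.

Our main tool is Theorem~\ref{thm:minimal}: the group $W$ acts minimally on the
lines of a given sign that are tangent to the isotropic cone at limit roots.
Outside the Lorentzian case this space of lines is not compact, and the action
is not an isometric extension as in~\cite{GR07}. We adapt the idea of Brin's
transitivity group~\cite{Bri75}, which was used for frame flows in infinite
volume in \cite{FS90,Win15}. Compactness is replaced by a property of
reflection groups: a product of two reflections fixes a subspace of
codimension~$2$ pointwise.

Section~\ref{sec:roots} collects the facts on limit roots that we need.
Section~\ref{sec:tangent} is devoted to tangent lines. In
Section~\ref{sec:arr} we describe $\closure{\Lh}$ and prove
Theorems~\ref{thm:main1} and~\ref{thm:main2}, without using the results
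of~\cite{CL17}. In Section~\ref{sec:lor} we return to Lorentzian systems,
including the reducible ones, prove Theorem~\ref{thm:main3}, and state two
problems.

\section{Limit roots of indefinite Coxeter systems}\label{sec:roots}

\subsection{Geometric Coxeter systems}

Let $(W,S)$ be a Coxeter system of finite rank $n$, and let $m_{st}$ be the
order of $st$. Let $V$ have basis $\Delta=\{\alpha_s\}_{s\in S}$. We fix a
symmetric form with $\B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$ if
$m_{st}<\infty$, and $\B(\alpha_s,\alpha_t)\le-1$ otherwise. The \emph{sign} of
a vector $x$ is the sign of $\B(x,x)$. We call $x$ \emph{space-like},
\emph{time-like} or \emph{isotropic} if it is $+$, $-$ or $0$, respectively. A
non-isotropic vector $a$ defines a reflection
\[
  \sigma_a(x)=x-2\frac{\B(x,a)}{\B(a,a)}\,a,
\]
and $s\mapsto\sigma_{\alpha_s}$ extends to a faithful representation of $W$. It
fixes the radical $R$ of $\B$ pointwise. The set of roots is $\Phi=W(\Delta)$,
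and the \emph{height} of a vector is the sum of its coordinates in $\Delta$.

We put $H_x=\{y\mid\B(x,y)=0\}$ and write $\spn{x,y}$ for a linear span. A hat
denotes the image in $\PV$, and $w\cdot\proj x=\proj{w(x)}$. Planes of $V$ are
identified with lines of $\PV$, and they form the Grassmannian $\Gr$.

\emph{Until the end of Section~\ref{sec:arr}, the system $(W,S)_B$ is
irreducible, indefinite and of rank at least~$3$.}

\subsection{Limit roots}

Limit roots are the accumulation points of $\proj\Phi$. We denote them by
$\xi,\eta,\zeta$, and identify each with its representative of height $1$,
which lies in the convex hull of $\Delta$. We use the following known results,
none of which requires $\B$ to be non-degenerate.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item[(i)] Only finitely many positive roots have height below a given bound.
The set $E_\Phi$ is non-empty, compact and $W$-invariant, and its points are
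isotropic \cite[Sections~2 and~3.1]{HLR14}.
\item[(ii)] $\B(\xi,\eta)\le0$ for all $\xi,\eta\in E_\Phi$
\cite[Section~2.2]{DHR16}.
\item[(iii)] Every orbit in $E_\Phi$ is dense in $E_\Phi$
\cite[Theorem~3.1]{DHR16}.
\item[(iv)] Every non-empty open subset of $E_\Phi$ spans $V$
\cite[Theorem~6.12 and the comment after Proposition~2.5]{DHR16}.
\end{enumerate}
\end{theorem}

Two limit roots are \emph{transverse} if $\B(\xi,\eta)\ne0$. By (iii) and (iv),
no limit root lies in $R$. By (iv), a proper subspace meets $E_\Phi$ in a
nowhere dense set. Hence the limit roots transverse to finitely many given ones
form a dense open subset of $E_\Phi$. We use this without further mention.

\subsection{Dihedral pairs}

For a transverse pair, put $U_{\xi\eta}=H_\xi\cap H_\eta$. This subspace has
signature $(p-1,q-1,r)$ and radical $R$, and
$V=\spn{\xi,\eta}\oplus U_{\xi\eta}$. The projection onto $U_{\xi\eta}$ is
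\begin{equation}\label{eq:proj}
  \pi_{\xi\eta}(x)=x-\frac{\B(x,\eta)}{\B(\xi,\eta)}\,\xi
                    -\frac{\B(x,\xi)}{\B(\xi,\eta)}\,\eta .
\end{equation}
It is symmetric and continuous in the pair. If $x\in H_\xi$, then
$\pi_{\xi\eta}(x)\in x+\R\xi$, so $\pi_{\xi\eta}$ preserves $\B$ on $H_\xi$.

Let $\alpha,\beta$ be positive roots with $\B(\alpha,\beta)<-1$. The plane
$\spn{\alpha,\beta}$ is indefinite, and on it $\sigma_\alpha\sigma_\beta$ has
determinant $1$ and trace $4\B(\alpha,\beta)^2-2>2$. The two eigendirections
are the isotropic directions of the plane. They are the limits of
$(\sigma_\alpha\sigma_\beta)^{\pm k}\cdot\proj\alpha$, so they are transverse
limit roots. We call a pair $(\xi,\eta)$ obtained in this way, in either order,
\emph{dihedral}. Thus $\Lh$ is the union of the $\proj U_{\xi\eta}$ over all
dihedral pairs, and each dihedral pair has an element $w=w_{\xi\eta}\in W$ with
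\begin{equation}\label{eq:w}
  w(\xi)=\lambda\xi,\qquad w(\eta)=\lambda^{-1}\eta,\qquad
  w|_{U_{\xi\eta}}=\mathrm{id},\qquad\lambda>1.
\end{equation}
The next lemma is a version for pairs of the density of dihedral limit roots
\cite[Section~4]{HLR14}.

\begin{lemma}\label{lem:dihedral}
The dihedral pairs are dense in the set of transverse pairs.
\end{lemma}

\begin{proof}
Let $\xi,\eta$ be transverse. Choose injective sequences of positive roots with
$\proj\alpha_k\to\xi$ and $\proj\beta_k\to\eta$. Their heights tend to infinity
and $\B(\xi,\eta)<0$, so $\B(\alpha_k,\beta_k)\to-\infty$. The planes
$\spn{\alpha_k,\beta_k}$ converge to the indefinite plane $\spn{\xi,\eta}$, so
their isotropic directions converge to $\xi$ and $\eta$.
\end{proof}

Write $Z=\closure{\Lh}$. By the lemma and the continuity of \eqref{eq:proj},
$Z$ is the closure of the union of the $\proj U_{\xi\eta}$ over \emph{all}
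transverse pairs. As having sign $\eps$ is an open condition, $Z^\eps$ is the
closure of the set of points of $Z$ of sign $\eps$. In particular, $Z$, $Z^+$
and $Z^-$ are $W$-invariant.

\section{Tangent lines at limit roots}\label{sec:tangent}

\subsection{Triangles of limit roots}

Composing the projections around a triangle gives a reflection.

\begin{lemma}\label{lem:triangle}
Let $\xi,\eta,\zeta$ be pairwise transverse, and $a=\pi_{\xi\eta}(\zeta)$. Then
\begin{equation}\label{eq:a}
  \B(a,a)=-2\,\frac{\B(\xi,\zeta)\B(\eta,\zeta)}{\B(\xi,\eta)}>0,
\end{equation}
and $\pi_{\eta\xi}\pi_{\zeta\eta}\pi_{\xi\zeta}(x)=\sigma_a(x)$ for all
$x\in U_{\xi\eta}$.
\end{lemma}

\begin{proof}
The equality in \eqref{eq:a} follows from $\B(a,a)=\B(a,\zeta)$ and
\eqref{eq:proj}, and the sign from Theorem~\ref{thm:known}(ii). Rescaling
$\xi,\eta,\zeta$ changes neither the projections nor $\sigma_a$, so we may
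assume that their three pairwise products are $-1$. Then $a=\zeta-\xi-\eta$ and
$\B(a,a)=2$. With $m=\B(x,\zeta)=\B(x,a)$, the successive images of $x$ are
\[
  x+m\xi,\qquad x+m\xi-m\zeta,\qquad x+m\xi-m\zeta+m\eta=x-ma=\sigma_a(x).
  \qedhere
\]
\end{proof}

Every $U_{\xi\eta}$ therefore contains a space-like vector. So $p\ge2$, and the
non-isotropic vectors are dense in $U_{\xi\eta}$. Consequently
\begin{equation}\label{eq:Z}
  Z=Z^+\cup Z^-,\qquad Z^+\ne\varnothing,\qquad
  Z^-\ne\varnothing\iff q\ge2 .
\end{equation}

\begin{lemma}\label{lem:lie}
Let $\xi,\eta$ be transverse and $U=U_{\xi\eta}$. Let $A$ be the set of vectors
$\pi_{\xi\eta}(\zeta)$ with $\zeta$ transverse to $\xi$ and $\eta$. Let $G$ be
the closure in $\mathrm{GL}(U)$ of the group generated by the products
$\sigma_b\sigma_a$ with $a,b\in A$. Then, for $\eps=\pm$, the group $G$ is
transitive on the points of $\proj U$ of sign $\eps$.
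\end{lemma}

\begin{proof}
By Cartan's closed subgroup theorem, $G$ is a Lie group, and there is a
neighborhood $N$ of $0$ in $\mathrm{End}(U)$ such that every $X\in N$ with
$\exp X\in G$ belongs to its Lie algebra $\mathfrak g$.

For $a,b\in U$, define $X_{ab}(x)=\B(a,x)b-\B(b,x)a$. Rescale the vectors of
$A$ by positive factors so that $\B(a,a)=1$. For $a,b\in A$, put $c=\B(a,b)$
and $X=X_{ab}$. Direct computation gives
\[
  X^3=(c^2-1)X,\qquad \sigma_b\sigma_a=1+2cX+2X^2 .
\]
For $c>0$, it follows that $\sigma_b\sigma_a=\exp(\tau X)$, where
\[
  \tau=\begin{cases}
    2\theta/\sin\theta & \text{if } c=\cos\theta,\ 0<\theta<\pi/2,\\
    2 & \text{if } c=1,\\
    2\theta/\sinh\theta & \text{if } c=\cosh\theta,\ \theta>0.
  \end{cases}
\]
Let $A'\subset A$ consist of the vectors obtained when $\zeta$ ranges over a
small open neighborhood in $E_\Phi$ of one limit root transverse to $\xi$ and
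$\eta$. For $a,b\in A'$, the number $c$ is close to $1$ and $X_{ab}$ is close
to $0$. Hence $\tau X_{ab}\in N$, and so $X_{ab}\in\mathfrak g$. By
Theorem~\ref{thm:known}(iv), $A'$ spans $U$. Since $X_{ab}$ is bilinear in
$(a,b)$, we obtain $X_{ab}\in\mathfrak g$ for all $a,b\in U$.

The group $G$ preserves the smooth quadric
$\Sigma=\{x\in U\mid\B(x,x)=\eps1\}$. If $x\in\Sigma$ and $v\in U\cap H_x$,
then $X_{xv}(x)=\eps v$. So $\mathfrak g\,x$ is the whole tangent space of
$\Sigma$ at $x$. The orbits of $G$ in $\Sigma$ are thus open, and each is a
union of connected components. Finally, if $\Sigma$ is not empty, it is the
product of a sphere and a vector space. It is either connected or has two
components exchanged by $x\mapsto-x$.
\end{proof}

\subsection{Minimality}

\begin{definition}
A \emph{tangent line} at $\xi\in E_\Phi$ is a line $\spn{\xi,x}\in\Gr$ with
$x\in H_\xi$ non-isotropic. Its \emph{sign} is the sign of $x$. We denote by
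$\T^\eps\subset\Gr$ the set of tangent lines of sign $\eps$ at all limit roots.
\end{definition}

The only isotropic point of such a line is $\xi$. If $\eta$ is transverse to
$\xi$, then $H_\xi=\R\xi\oplus U_{\xi\eta}$, so the tangent lines of sign
$\eps$ at $\xi$ correspond bijectively to the points of $\proj U_{\xi\eta}$ of
sign $\eps$. We define the \emph{transport} from $\xi$ to $\eta$ by
\[
  \spn{\xi,x}\longmapsto\spn{\eta,\pi_{\xi\eta}(x)} .
\]
It takes tangent lines at $\xi$ to tangent lines at $\eta$ of the same sign.

\begin{lemma}\label{lem:transport}
Let $C\subseteq\Gr$ be closed and $W$-invariant, and let $\eta$ be transverse
to $\zeta$ and to $\xi$. If $C$ contains a tangent line at $\zeta$, then it
contains the line obtained by transporting it from $\zeta$ to $\eta$ and then
from $\eta$ to $\xi$.
\end{lemma}

\begin{proof}
Let $\spn{\zeta,x}$ be the given line. We must show that
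$\spn{\xi,\pi_{\eta\xi}\pi_{\zeta\eta}(x)}\in C$. This line depends
continuously on $(\xi,\eta)$, and transversality is an open condition. By
Lemma~\ref{lem:dihedral}, we may thus assume that $(\xi,\eta)$ is dihedral. Put
$w=w_{\xi\eta}$ and $y=\pi_{\zeta\eta}(x)$, so that
$\spn{\zeta,x}=\spn{\zeta,y}$. Since $y\in H_\eta$, we have
$y\in\pi_{\eta\xi}(y)+\R\eta$. By \eqref{eq:proj} and \eqref{eq:w},
\[
  \lambda^{-k}w^k(\zeta)\to\frac{\B(\zeta,\eta)}{\B(\xi,\eta)}\,\xi,
  \qquad w^k(y)\to\pi_{\eta\xi}(y).
\]
The first limit is non-zero and isotropic, and the second is not isotropic.
They are therefore independent, and the lines $w^k\spn{\zeta,y}\in C$ converge
to $\spn{\xi,\pi_{\eta\xi}(y)}$.
\end{proof}

\begin{theorem}\label{thm:minimal}
Every $W$-orbit in $\T^\eps$ is dense in $\T^\eps$.
\end{theorem}

\begin{proof}
Let $C$ be the closure in $\Gr$ of such an orbit, and let $\xi$ be any limit
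root. Any two limit roots are transverse to a common third one, so by
Lemma~\ref{lem:transport} the set $C$ contains a tangent line of sign $\eps$ at
$\xi$. Fix $\eta$ transverse to $\xi$. The set
\[
  D=\{\proj x\in\proj U_{\xi\eta}\mid x\text{ has sign }\eps
      \text{ and }\spn{\xi,x}\in C\}
\]
is then non-empty, and it is closed among the points of sign $\eps$.

Let $\proj x\in D$, and let $\zeta,\zeta'$ each be transverse to $\xi$ and
$\eta$. Transport $\spn{\xi,x}$ along the path
\[
  \xi\to\zeta\to\eta\to\xi\to\zeta'\to\eta\to\xi .
\]
By Lemma~\ref{lem:triangle}, the result is $\spn{\xi,\sigma_b\sigma_a(x)}$,
where $a=\pi_{\xi\eta}(\zeta)$ and $b=\pi_{\xi\eta}(\zeta')$. The path has six
steps, so three applications of Lemma~\ref{lem:transport} show that this line
is in $C$. Hence $D$ is stable under all the products $\sigma_b\sigma_a$. These
form a set closed under inversion, so $D$ is invariant under the group $G$ of
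Lemma~\ref{lem:lie}. By that lemma, $C$ contains every tangent line of sign
$\eps$ at $\xi$.
\end{proof}

\section{Coxeter arrangement and limit directions}\label{sec:arr}

\subsection{The closure of the codimension-$2$ intersections}

We begin with an inequality that is special to $p=2$. In this case
$U_{\xi\eta}$ contains no positive definite plane. With the notation of
Lemma~\ref{lem:triangle}, every $u\in U_{\xi\eta}$ thus satisfies
$\B(u,u)\B(a,a)\le\B(u,a)^2=\B(u,\zeta)^2$. By \eqref{eq:a}, this reads
\begin{equation}\label{eq:CS}
  2\,\B(u,u)\,|\B(\xi,\zeta)\B(\eta,\zeta)|\le|\B(\xi,\eta)|\,\B(u,\zeta)^2
  \qquad(p=2).
\end{equation}

\begin{theorem}\label{thm:closure}
Let $\proj x\in\PV$.
\begin{enumerate}
\item[(i)] If $p\ge3$ or $x$ is not space-like, then $\proj x\in Z$ if and only
if $x$ is orthogonal to a limit root.
\item[(ii)] If $p=2$ and $x$ is space-like, then $\proj x\in Z$ if and only if
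$x$ is orthogonal to two transverse limit roots.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\proj x\in Z$, and write $x=\lim x_k$ with $x_k\in U_{\xi_k\eta_k}$. After
passing to a subsequence, $\xi_k\to\xi$ and $\eta_k\to\eta$, and $x$ is
orthogonal to $\xi$ and $\eta$. In case (ii), choose $\zeta$ transverse to
$\xi$ and $\eta$, and apply \eqref{eq:CS} to $x_k$ and the triple
$\xi_k,\eta_k,\zeta$. The left side has a positive limit, so
$\B(\xi,\eta)\ne0$. Both conditions are therefore necessary. The condition in
(ii) is sufficient by Lemma~\ref{lem:dihedral}.

It remains to prove sufficiency in (i). Let $C\subseteq\Gr$ be the closure of
the set of lines spanned by transverse pairs. It is $W$-invariant. Take a
dihedral pair $(\xi,\eta)$ and a limit root $\zeta$ transverse to both, and
write $\zeta=a+s\xi+t\eta$ with $a=\pi_{\xi\eta}(\zeta)$. Then
\[
  w_{\xi\eta}^k\spn{\xi,\zeta}=\spn{\xi,a+t\lambda^{-k}\eta}
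  \longrightarrow\spn{\xi,a}\in\T^+ .
\]
So $C$ meets $\T^+$, and $\T^+\subseteq C$ by Theorem~\ref{thm:minimal}. (The
approximation of tangents by secants is also used for hyperbolic space
in~\cite{DDT26}.) Every $P\in\T^+$ is thus a limit of planes
$\spn{\xi_k,\eta_k}$ spanned by transverse pairs. As $P\cap R=0$, its
orthogonal $P^\perp$ has codimension $2$ and is the limit of the subspaces
$U_{\xi_k\eta_k}$. Hence every direction in $P^\perp$ lies in $Z$.

Now let $x$ be as in (i) and orthogonal to a limit root $\xi$. Choose any
$\eta$ transverse to $\xi$, and put $U=U_{\xi\eta}$ and $x'=\pi_{\xi\eta}(x)$.
The vectors $x$ and $x'$ have the same sign. If some space-like $a\in U$ is
orthogonal to $x'$, then $x\in\spn{\xi,a}^\perp$, and so $\proj x\in Z$. Such
an $a$ exists in each of the following cases:
\begin{itemize}
\item $p\ge3$, because $U$ contains a positive definite plane;
\item $x'$ is time-like, because $U\cap H_{x'}$ has $p-1\ge1$ positive squares;
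\item $x'\in R$, because $U$ contains a space-like vector.
\end{itemize}
In the only remaining case, $x'$ is isotropic and not in $R$. Choose $u\in U$
with $\B(x',u)<0$. For small $t>0$, the vector $x+tu$ is time-like and
orthogonal to $\xi$, so its direction lies in $Z$. Letting $t\to0$ gives
$\proj x\in Z$.
\end{proof}

\begin{remark}
The distinction between (i) and (ii) is needed. Take a Lorentzian system of
rank $3$ with an isotropic direction that is not a limit root. A non-zero
vector orthogonal to this direction and to a limit root is space-like, and it
is orthogonal to no second limit root.
\end{remark}

\subsection{Dense orbits}

\begin{lemma}\label{lem:span}
Every non-empty open subset $O$ of $Z^\eps$ spans $V$. In particular, $Z^\eps$
has no isolated point.
\end{lemma}

\begin{proof}
The set $O$ contains a point $\proj x\in\proj U_{\xi\eta}$ of sign $\eps$.
There are open neighborhoods $N$ of $\xi$ and $N'$ of $\eta$ in $E_\Phi$ such
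that, for all $\xi'\in N$ and $\eta'\in N'$, the vectors
$x'=\pi_{\xi'\eta}(x)$ and $x''=\pi_{\xi'\eta'}(x')$ are defined, have sign
$\eps$, and have their directions in $O$. Given $\xi'\in N$, we can choose
$\eta'\in N'$ with $\B(x',\eta')\ne0$, since $x'\notin R$. Then $x'-x''$ is a
non-zero multiple of $\xi'$. So the span of $O$ contains $N$, and
Theorem~\ref{thm:known}(iv) applies.
\end{proof}

\begin{theorem}\label{thm:dense}
The points $\proj y\in Z^\eps$ with $E_y=Z^\eps$ form a dense $G_\delta$ subset
of $Z^\eps$.
\end{theorem}

\begin{proof}
We first show that a non-empty $W$-invariant open subset $O$ of $Z^\eps$ is
dense. It contains a point $\proj x\in\proj U_{\xi\eta}$ of sign $\eps$ with
$(\xi,\eta)$ dihedral. Let $L=\spn{\xi,x}$. For every real $t$, we have
$w_{\xi\eta}^{-k}(x+t\xi)\to x$. Therefore every non-isotropic point of $L$
that lies in $Z^\eps$ lies in $O$. By invariance, the same holds for each line
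$gL$ with $g\in W$.

Let $\proj x'\in\proj U_{\xi'\eta'}$ be any point of $\Lh$ of sign $\eps$. By
Theorem~\ref{thm:minimal}, there are $g_k\in W$ with $g_kL\to\spn{\xi',x'}$.
The only isotropic point of the limit line is $\xi'$, so
$\xi_k=g_k\cdot\xi$ tends to $\xi'$. The limit line meets $\proj H_{\eta'}$
only at $\proj x'$. Hence, for large $k$, the line $g_kL$ meets
$\proj H_{\eta'}$ in a single point $\proj x_k$, and $\proj x_k\to\proj x'$.
For large $k$, the vector $x_k$ has sign $\eps$ and is orthogonal to the
transverse limit roots $\xi_k$ and $\eta'$. So $\proj x_k\in Z^\eps$, and thus
$\proj x_k\in O$. This proves that $O$ is dense.

Let $(O_j)$ be a countable base of non-empty open sets of the compact space
$Z^\eps$. The set of points with a dense orbit is $\bigcap_jW\cdot O_j$, which
is a dense $G_\delta$ by Baire's theorem. Since $Z^\eps$ has no isolated point,
the orbit of $\proj y\in Z^\eps$ is dense if and only if $E_y=Z^\eps$.
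\end{proof}

\subsection{Limit directions}

To bound $E_V$ from above we take limits of rescaled matrices, a standard
device that goes back to Furstenberg.

\begin{lemma}\label{lem:limit}
Let $(w_k)$ be a sequence of distinct elements of $W$. After passing to a
subsequence, there are numbers $m_k\to\infty$ such that $w_k/m_k\to T$ and
$w_k^{-1}/m_k\to T^*$ in $\mathrm{End}(V)$, and the following hold.
\begin{enumerate}
\item[(i)] $TT^*=0$, and $\B(Tu,v)=\B(u,T^*v)$ for all $u,v\in V$.
\item[(ii)] The image of $T^*$ contains a limit root.
\item[(iii)] Every direction in the image of $T$ is isotropic and lies in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a norm on $\mathrm{End}(V)$, and put $m_k=\|w_k\|$ and $m'_k=\|w_k^{-1}\|$.
An element of $W$ is determined by the images of the simple roots, so both
sequences tend to infinity by Theorem~\ref{thm:known}(i). Along a subsequence,
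$w_k/m_k\to T\ne0$ and $w_k^{-1}/m'_k\to T'\ne0$. Since $E_\Phi$ spans $V$,
some limit root $\zeta$ has $T\zeta\ne0$, and then
$\proj{T\zeta}=\lim w_k\cdot\zeta$ is a limit root. In the same way, the image
of $T'$ contains a limit root. Neither image is contained in $R$, so the
bilinear forms $\B(Tu,v)$ and $\B(u,T'v)$ are both non-zero. The identity
$\B(w_k(u),v)=\B(u,w_k^{-1}(v))$ now shows that $m'_k/m_k$ has a finite
positive limit. Hence $T^*$ exists and is a positive multiple of $T'$, which
gives (ii).

Passing to the limit in the last identity and in $w_kw_k^{-1}=1$ gives (i).
Finally, $\B(Tu,Tv)=\lim\B(u,v)/m_k^2=0$. So each vector in the image of $T$ is
isotropic and orthogonal to a limit root, and (iii) follows from
Theorem~\ref{thm:closure}(i).
\end{proof}

\begin{theorem}\label{thm:upper}
Let $(w_k)$ be a sequence of distinct elements of $W$, and let
$\proj y\in\PV$. If $w_k\cdot\proj y\to\proj x$, then $\proj x\in Z$.
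\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:limit} and pass freely to subsequences. If $Ty\ne0$,
then $\proj x=\proj{Ty}\in Z$. Suppose that $Ty=0$. Let $\xi=T^*v$ be a limit
root, and let $\eta$ be transverse to $\xi$. By Lemma~\ref{lem:limit}(i),
\[
  \B(y,\xi)=0,\qquad T\xi=0,\qquad \B(T\eta,v)=\B(\eta,\xi)\ne0 .
\]
Write $w_k(\xi)=s_k\xi_k$ and $w_k(\eta)=t_k\eta_k$, with limit roots
$\xi_k\to\xi_\infty$ and $\eta_k\to\eta_\infty$. As $T\xi=0$ and $T\eta\ne0$,
we have $|t_k|\to\infty$ and $s_k/t_k\to0$. Since $w_k(y)$ is orthogonal to
$\xi_k$, the vector $x$ is orthogonal to $\xi_\infty$. By
Theorem~\ref{thm:closure}(i), we are done unless $p=2$ and $x$ is space-like.

In that case $y$ is space-like as well. We may rescale so that
$\B(x,x)=\B(y,y)=1$ and, along a subsequence, $w_k(y)\to x$ in $V$. Then
\[
  \B(x,\eta_\infty)=\lim\B(w_k(y),\eta_k)=\lim\B(y,\eta)/t_k=0 .
\]
It remains to show that $\xi_\infty$ and $\eta_\infty$ are transverse. Write
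$\pi_{\xi\eta}(y)=y-c\,\xi$. Its image $u_k=w_k(y)-c\,s_k\xi_k$ lies in
$U_{\xi_k\eta_k}$ and satisfies $\B(u_k,u_k)=1$. Choose $\zeta$ transverse to
$\xi_\infty$ and $\eta_\infty$. For large $k$, inequality \eqref{eq:CS} gives
\[
  2\,|\B(\xi_k,\zeta)\B(\eta_k,\zeta)|
  \le\frac{|\B(\xi,\eta)|}{|s_kt_k|}\,\B(u_k,\zeta)^2 .
\]
The left side has a positive limit, and $w_k(y)$ and $\xi_k$ are bounded. So
there is a constant $K$ with $|s_kt_k|\le K(1+s_k^2)$. Since $s_k/t_k\to0$, we
eventually have $Ks_k^2\le|s_kt_k|/2$, and hence $|s_kt_k|\le2K$. Therefore
$|\B(\xi_k,\eta_k)|\ge|\B(\xi,\eta)|/(2K)$ for large $k$, and
$\B(\xi_\infty,\eta_\infty)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main1} and~\ref{thm:main2}]
Theorem~\ref{thm:upper} gives $E_V\subseteq Z$, while Theorem~\ref{thm:dense}
and \eqref{eq:Z} give $Z=Z^+\cup Z^-\subseteq E_V$. The explicit description of
this set is Theorem~\ref{thm:closure}. By Theorem~\ref{thm:dense}, one base
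point suffices for each non-empty $Z^\eps$. As $W$ preserves signs, no set
$E_y$ contains both a space-like and a time-like direction, so two base points
are necessary when $q\ge2$.
\end{proof}

The first part of the next corollary is a counterpart, for all limit directions
and all signatures, of the spectral description of limit roots in
\cite[Theorem~1.1]{CL17}. The second part recovers \cite[Theorem~2.5]{CL17} for
our systems and adds the converse.

\begin{corollary}\label{cor:consequences}\leavevmode
\begin{enumerate}
\item[(i)] The set $E_V$ is the closure of the set of real eigendirections of
the elements of infinite order.
\item[(ii)] All isotropic limit directions are limit roots if and only if
$(W,S)_B$ is Lorentzian.
\item[(iii)] If $p\ge3$, then $\PV\setminus E_V$ is the largest invariant open
set on which $W$ acts properly discontinuously.
\end{enumerate}
\end{corollary}

\begin{proof}
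(i) These eigendirections include $\Lh$ by \eqref{eq:w}. They lie in $Z$ by
Theorem~\ref{thm:upper}, applied to the powers of an element.

(ii) In a Lorentz space, an isotropic vector orthogonal to a limit root is
proportional to it. If $R\ne0$, the points of $\proj R\subset\Lh$ are isotropic
limit directions and are not limit roots. If $R=0$ and $q\ge2$, take a
transverse pair and an isotropic vector $u\ne0$ in $U_{\xi\eta}$. Every vector
$u-t\xi$ gives an isotropic limit direction. By Theorem~\ref{thm:known}(iv),
the function $\B(u,\zeta)/\B(\xi,\zeta)$ is not constant on the limit roots
$\zeta$ transverse to $\xi$. If $t$ lies strictly between two of its values,
then $\B(u-t\xi,\cdot)$ takes both signs on $E_\Phi$. By
Theorem~\ref{thm:known}(ii), the direction of $u-t\xi$ is not a limit root.

(iii) Let $\proj y_k\to\proj y\notin E_V$, and let the $w_k$ be distinct. As
$y$ is orthogonal to no limit root, Lemma~\ref{lem:limit} gives $Ty\ne0$. So
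$w_k\cdot\proj y_k\to\proj{Ty}\in E_V$ along a subsequence, which proves
properness. On the other hand, an open set meeting $E_V$ contains a point of
$\Lh$, and such a point has an infinite stabilizer.
\end{proof}

\section{Lorentzian Coxeter systems}\label{sec:lor}

\subsection{Unimodular subspaces}

Let $(W,S)_B$ be irreducible and Lorentzian of rank $n\ge3$. We recall some
facts from \cite[Section~3]{CL17}. For $w\in W$ of infinite order, the complex
eigenvectors whose eigenvalues have modulus $1$ span the complexification of a
subspace $U_w\subset V$ of codimension $2$. Every space-like limit of a
subsequence of $(w^k\cdot\proj y)$ lies in $\proj U_w$. If $w$ is hyperbolic,
that is, if it has an eigenvalue of modulus greater than $1$, then
$U_w=U_{\xi\eta}$ for two transverse limit roots. The union of the $\proj U_w$
over the hyperbolic elements is denoted by $\Uh$. The following corollary
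answers Problem~4.6 and disproves Conjecture~4.7 of~\cite{CL17}.

\begin{corollary}
We have $E_V=\closure{\Uh}$ and $E_V\ne\Uh\cup E_\Phi$. Outside a meagre subset
of $E_V$, every limit direction is space-like and arises through no sequence of
powers of a single element.
\end{corollary}

\begin{proof}
The equality follows from $\Lh\subseteq\Uh\subseteq Z$. The space-like points
form a dense open subset of $E_V=Z^+$. By Lemma~\ref{lem:span}, each of the
countably many sets $\proj U_w$ meets $Z^+$ in a nowhere dense set. Baire's
theorem gives the remaining assertions.
\end{proof}

\subsection{Reducible systems}

A Lorentzian system splits as $W=W_1\times W_2$ and $V=V_1\oplus V_2$, where
$W_1$ is irreducible and Lorentzian and $W_2$ is finite. If $W_1$ has rank $2$,
the element \eqref{eq:w} generates a subgroup of finite index, and one reads
off that $\Lh=\proj V_2$ and $E_V=\Lh\sqcup E_\Phi$. In the other cases the
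equality of Theorem~\ref{thm:main1} persists.

\begin{proposition}
If $W_1$ has rank at least $3$, then $E_V=\closure{\Lh}$.
\end{proposition}

\begin{proof}
Let $Z_1$ be the set $Z$ of $W_1$. The direction of $x=x_1+x_2$ lies in
$\closure{\Lh}$ if and only if $x_1=0$ or $\proj x_1\in Z_1$. Suppose that
$\proj x$ is the limit of an injective sequence $w_k\cdot\proj y$ and that
$x_1\ne0$. Along a subsequence, the components of $w_k$ in $W_1$ are distinct,
and they send $\proj y_1$ to a sequence converging to $\proj x_1$. So
$\proj x_1\in Z_1$ by Theorem~\ref{thm:upper}.

Conversely, let $\proj x\in\closure{\Lh}$. By Theorem~\ref{thm:main1} we may
assume $x_2\ne0$. It is then enough to find an injective sequence of
\emph{vectors} $w_k(y_1)\to x_1$ with $w_k\in W_1$, and to use the base point
$y_1+x_2$. If $x_1$ is space-like, take the sequence given by
Theorem~\ref{thm:main1}, rescale $y_1$, and pass to a subsequence. Otherwise,
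fix a dihedral pair and put $w=w_{\xi\eta}$. If $x_1=0$, use $w^{-k}(\xi)$. If
$x_1\ne0$, then $\proj x_1$ is isotropic, hence a limit root by
Corollary~\ref{cor:consequences}(ii). By Theorem~\ref{thm:known}(iii) and (iv),
it is the limit of an injective sequence $g_k\cdot\xi$. Fix a norm on $V_1$ and
choose integers $j_k$ such that $g_kw^{j_k}(\xi)$ has norm in $[1,\lambda]$. A
subsequence of these vectors converges to $c\,x_1$ with $c\ne0$, and we take
$y_1=\xi/c$.
\end{proof}

\subsection{The catchment set}

Let $(W,S)_B$ again be irreducible and Lorentzian of rank $n\ge3$. The
time-like directions form the hyperbolic space $\mathbb H^{n-1}$, on which $W$
acts properly. For space-like $y$, the set $\proj H_y$ cuts out a hyperplane of
$\mathbb H^{n-1}$.

\begin{lemma}\label{lem:F}\leavevmode
\begin{enumerate}
\item[(i)] If $y$ is not space-like, or is orthogonal to no limit root, then
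$\proj y\in F_\Phi$.
\item[(ii)] If $y$ is space-like, then $\proj y\in F_\Phi$ if and only if
$W(y)$ has no accumulation point in $V$. Equivalently, the translates of
$\proj H_y$ form a locally finite family in $\mathbb H^{n-1}$.
\item[(iii)] The set $Z$ is not contained in $F_\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\proj y$, Lemma~\ref{lem:dihedral} provides a dihedral pair with
$\B(y,\eta)\ne0$ and $\xi\ne\proj y$. The sequence $w_{\xi\eta}^k\cdot\proj y$
is injective and tends to $\xi$. As $E_y$ is closed and invariant, it contains
$E_\Phi$. There are no time-like limit directions, and the isotropic ones are
limit roots. So $\proj y\in F_\Phi$ if and only if $E_y$ has no space-like
point.

This condition clearly holds if $y$ is not space-like. If $y$ is orthogonal to
no limit root, then $Ty\ne0$ in Lemma~\ref{lem:limit}, so every point of $E_y$
is isotropic. This proves (i). For space-like $y$, the closed quadric
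$\{x\mid\B(x,x)=\B(y,y)\}$ is a double cover of the set of space-like
directions. A subset of this quadric is bounded if and only if the
corresponding hyperplanes all meet one compact subset of $\mathbb H^{n-1}$.
This proves (ii). Part (iii) follows from Theorem~\ref{thm:dense}.
\end{proof}

We need two results on a lattice $\Gamma$ in $\mathrm{SO}_0(d,1)$. If $\Gamma$
is arithmetic, its commensurator is dense in $\mathrm{SO}_0(d,1)$, by
Borel~\cite{Bor66}. If $\Gamma$ is not arithmetic and $d\ge3$, then
$\Gamma\backslash\mathbb H^d$ contains only finitely many properly immersed
totally geodesic hypersurfaces \cite[Theorem~1.1]{BFMS21}. For closed
$3$-manifolds, the latter was proved independently by Margulis and
Mohammadi~\cite{MM22}.

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Define the fundamental weights by $\B(\omega_s,\alpha_t)=\delta_{st}$. We
distinguish three cases.

\smallskip\noindent\textbf{Case 1:} $n=3$. For a dihedral pair, let $x$ span
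$U_{\xi\eta}$. The geodesic cut out by $\proj H_x$ is the axis of
$w_{\xi\eta}$, so it is covered by the translates of a compact segment under
the powers of this element. Since $W$ acts properly, the translates of the
geodesic form a locally finite family. Hence $\Lh\subseteq F_\Phi$, and
$F_\Phi$ is not closed by Lemma~\ref{lem:F}(iii).

\smallskip\noindent\textbf{Case 2:} some $\omega=\omega_s$ is space-like. We
have $\B(\omega,\zeta)\ge0$ for every limit root $\zeta$, so $E_\Phi$ is a
proper closed invariant subset of the sphere $\partial\mathbb H^{n-1}$. Thus
$W$ is not a lattice, and we must show that $F_\Phi$ is not closed.

The hyperplane $H_\omega$ is spanned by $\Delta\setminus\{\alpha_s\}$ and is
indefinite. So the subsystem on $S\setminus\{s\}$ has an irreducible indefinite
component. This component has a dihedral pair $(\xi,\eta)$: use its simple
roots if it has rank $2$, and Lemma~\ref{lem:dihedral} otherwise. Then
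$\omega\in U_{\xi\eta}$. Put $x_t=\omega-\xi-t\eta$. The directions of
$w_{\xi\eta}^{-k}(x_0)=\omega-\lambda^{-k}\xi$ are distinct and tend to
$\proj\omega$, so $\proj x_0\notin F_\Phi$. For $t>0$ and $\zeta\in E_\Phi$, we
have
\[
  \B(x_t,\zeta)=\B(\omega,\zeta)+|\B(\xi,\zeta)|+t\,|\B(\eta,\zeta)|>0,
\]
because $U_{\xi\eta}$ is positive definite and cannot contain $\zeta$. By
Lemma~\ref{lem:F}(i), $\proj x_t\in F_\Phi$ for all $t>0$. So $F_\Phi$ is not
closed.

\smallskip\noindent\textbf{Case 3:} $n\ge4$ and no $\omega_s$ is space-like.
Every proper subsystem is then positive semi-definite. Hence the fundamental
chamber defines a hyperbolic simplex of finite volume, and $W$ is a lattice
\cite[Section~6.8]{Hum90}. We apply the two results above to its subgroup of
even elements.

Suppose that $W$ is arithmetic. Let $\alpha$ be a root and let $g$ lie in the
commensurator. Finitely many cosets $w_i\,gWg^{-1}$ cover $W$, so the orbit of
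$g(\alpha)$ is contained in $\bigcup_iw_ig(\Phi)$. This set has no accumulation
point in $V$, so $g\cdot\proj\alpha\in F_\Phi$. Since $\mathrm{SO}_0(n-1,1)$ is
transitive on space-like directions, $F_\Phi$ is dense in $\PV$. It is not
closed, by Lemma~\ref{lem:F}(iii).

Suppose that $W$ is not arithmetic. By Lemma~\ref{lem:F}(ii), every space-like
point of $F_\Phi$ gives a properly immersed totally geodesic hypersurface in
the quotient. These points therefore fall into finitely many orbits, each of
which accumulates only in $E_\Phi\subseteq F_\Phi$. The rest of $F_\Phi$ is the
closed set of all directions that are not space-like. Hence $F_\Phi$ is closed.
\end{proof}

\begin{remark}
Only finitely many systems fall under Case~3 \cite[Section~6.9]{Hum90}, and
both outcomes occur. By Vinberg's criterion~\cite{Vin67}, the linear Coxeter
graph with labels $3,3,6$ gives an arithmetic lattice, and the one with labels
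$5,3,6$ gives a non-arithmetic lattice.
\end{remark}

\subsection{Open problems on limit directions}

Theorem~\ref{thm:main2} identifies the largest of the sets $E_y$, and gives no
information on the smaller ones.

\begin{problem}
For a non-Lorentzian system, which closed invariant subsets of $Z^+$ and $Z^-$
are of the form $E_y$?
\end{problem}

The proof of Lemma~\ref{lem:F} uses the fact that isotropic limit directions
are limit roots. By Corollary~\ref{cor:consequences}(ii), this is available in
no other signature.

\begin{problem}
Is there an irreducible indefinite non-Lorentzian system whose catchment set is
closed?
\end{problem}

\end{document}
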